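# Tight Bounds for Block-Aware Caching

Claude

*Autonomous unpublished manuscript*

## Abstract

In block-aware caching, pages are grouped into blocks of at most β pages, and moving any subset of a block costs as much as moving one page. We determine the randomized competitive ratio in both cost models, for a cache of size k.

With eviction costs the ratio is Θ(log k), for arbitrary block costs. The previous upper bound was O(log² k) for equal costs, and it grew with the cost ratio otherwise. With fetching costs the ratio is Θ(β log(2k/β)) for equal costs and Θ(β log k) for arbitrary costs. The previous lower bound was Ω(β + log k).

Offline, we give a constant-factor approximation for equal costs and an O(log log β)-approximation for arbitrary costs, in both models. The latter matches the integrality gap of the submodular-cover relaxation.

## 1. Introduction

Pages are partitioned into blocks of at most β pages. Block B has cost $c_B>0$, and Δ is the ratio of the largest cost to the smallest. Given requests $p_1,\dots,p_T$, a *schedule* is a sequence of cache contents $C_0=\emptyset,C_1,\dots,C_T$ with $p_t\in C_t$ and $|C_t|\le k$.

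- In the *eviction model*, the schedule pays $c_B$ at time t if B meets $C_{t-1}\setminus C_t$.
- In the *fetching model*, it pays $c_B$ at time t if B meets $C_t\setminus C_{t-1}$.

Randomized online algorithms face an oblivious adversary.

### Previous work

Beckmann, Gibbons and McGuffey [BGM] introduced the fetching model with equal costs. They proved that it is NP-hard and studied deterministic online algorithms. Coester, Levin, Naor and Talmon [CLNT] introduced the eviction model and arbitrary costs. To our knowledge, their randomized and offline bounds are the best previously known.

| Setting | [CLNT] | This paper |
|---|---|---|
| Online eviction, equal costs | Ω(log k), O(log² k) | **Θ(log k)** |
| Online eviction, any costs | Ω(log k), O(log k · log kΔ) | **Θ(log k)** |
| Online fetching, equal costs | Ω(β + log k), O(β log k) | **Θ(β log(2k/β))** |
| Online fetching, any costs | Ω(β + log k), O(β log k) | **Θ(β log k)** |
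| Offline, equal costs | eviction O(log k), fetching O(β) | **O(1)** in both |
| Offline, any costs | eviction O(log kΔ), fetching O(β) | **O(log log β)** in both |

The online eviction algorithm of [CLNT] loses one logarithm in solving a submodular-cover LP and another in rounding it. For paging under general submodular-cover constraints, a product of two logarithms is unavoidable in polynomial time unless NP ⊆ BPP [DN]. For the special case of generalized caching, where pages have sizes and costs, Adamaszek, Czumaj, Englert and Räcke [ACER] improved the O(log² k) bound of Bansal, Buchbinder and Naor [BBN2] to O(log k).

### Results

Theorems 1 and 3 hold in a more general model, which we call *submodular sizes*. Each block has a monotone submodular function $g_B:2^B\to\mathbb Z_{\ge0}$ with $g_B(\emptyset)=0$. The capacity constraint is
$$g(C):=\sum_B g_B(C\cap B)\le k .$$
Every single page is assumed to fit in each cache under consideration. This model allows pages of different sizes, and data shared between pages of a block. The standard model is $g(C)=|C|$.

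Let $G=\max_B g(B)$, so that $G\le\beta$ in the standard model. Let $\mathrm{OPT}_h$ be the optimal cost with capacity h.

**Theorem 1 (online eviction).** For $h\le k$, arbitrary costs and submodular sizes, there is a randomized online algorithm with capacity k whose expected eviction cost is
$$O\Big(1+\log\frac{k}{k-h+1}\Big)\cdot \mathrm{OPT}_h .$$
It uses O(log βk) random bits in total and runs in time polynomial in k and the input length.

This bound is optimal up to a constant factor for all h and k, even for classical paging [F+, Y].

**Theorem 2 (online fetching).** In the standard model with $1\le\beta\le k$, the randomized competitive ratio for fetching costs is $\Theta(\beta\log(2k/\beta))$ for equal costs and $\Theta(\beta\log 2k)$ for arbitrary costs.

**Theorem 3 (offline).** In both cost models, with submodular sizes, a randomized polynomial-time algorithm returns a feasible schedule of expected cost
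$$O\big(1+\min\{\log\Delta,\ \log\log 2G\}\big)\cdot\mathrm{OPT}.$$

**Theorem 4 (offline lower bounds).** In the standard eviction model, the LP of [CLNT] has integrality gap $\Omega(\log\Delta+\log\log\beta)$ on a family of instances with $\Delta,\beta\to\infty$. If pages have sizes written in binary, approximating the eviction cost within $\gamma\log\log G$ is NP-hard for some constant $\gamma>0$.

We do not settle whether unit-size pages with arbitrary costs admit a constant-factor approximation by a method that goes beyond this LP.

### The main idea

Evicting a block frees space, and this space then shrinks as the block's pages are requested again. Rounding for generalized caching balances evictions within classes of roughly equal size. Here one eviction passes through log β size classes, and rebalancing at each class would cost a factor log β.

We make the probability mass of an eviction *proportional to the space it still frees*. The rebalancing costs then form a geometric series. The mass that imitates an optimal eviction also decays, but only by a polynomial factor. Multiplicative updates recover such a factor at an additive logarithmic cost. So the two logarithms add instead of multiplying.

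We use several known ideas:

- knapsack-cover truncation [W, CFLP];
- multiplicative updates for paging [BBN1, BBN2];
- balancing by size and cost classes [BBN1, BBN2, ACER];
- discretizing a distribution into polynomially many deterministic copies [ACER, CC];
- offline, reducing knapsack covering to covering at dyadic size levels [CGK, BP].

## 2. Preliminaries

Logarithms are base 2 unless written ln. Let $B[u,t]$ be the set of pages of B requested at times in $[u,t]$.

To *flush* B at time t is to evict all its pages except $p_t$, at cost $c_B$. A *flush schedule* fetches only the requested page and evicts only by flushing. If it last flushed B at time u, with $u=0$ if it never did, then at time t it holds exactly $B[u,t]$ from that block.

In the eviction model some flush schedule is optimal. Indeed, given any schedule, flush B whenever that schedule evicts from B. The new cache is always a subset of the old one, and the cost is no larger.

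Monotonicity and submodularity give, for $R\subseteq V\subseteq B$ and $p\in B$,
$$g(V\cup\{p\})-g(R\cup\{p\})\le g(V)-g(R). \tag{1}$$

We also use the Chernoff bound. If Y is a sum of independent variables in $[0,\alpha]$ and has mean μ, then
$$\Pr[Y\le\mu/2]\le e^{-\mu/(8\alpha)}. \tag{2}$$

## 3. Two assignment lemmas

There are N *copies* and a set of *tokens*. The set changes by *updates*, each inserting or deleting one token. Every token belongs to a block. Assigning or reassigning a token of B to a copy costs $c_B$.

In both proofs we round all costs up to powers of 4, which loses a factor of at most 4.

**Lemma 5 (balanced assignment).** Suppose no block ever has more than N tokens. One can maintain an assignment in which, whenever there are n tokens, each copy holds at least $\lfloor n/N\rfloor$ tokens, all from distinct blocks. An update of a token of B costs at most $16c_B$.

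*Proof.* Keep the tokens in positions $1,\dots,n$ in nonincreasing order of cost, and assign position i to copy i mod N. Tokens of equal cost form a contiguous *run*.

To insert a token of cost c, append it to its run, and move the first token of each cheaper run to the position just after that run. To delete a token, fill the hole with the last token of its run, and move the last token of each cheaper run to the position just before that run. In both cases, each run of cost at most c has at most one newly placed token.

A newly placed token may give some copy a two tokens of one block $B'$. Since $B'$ has at most N tokens, some copy b has none. Suppose a holds r tokens of this run. The run is contiguous, so b holds at least $r-1$ of its tokens, from distinct blocks other than $B'$. Only $r-2$ of a's tokens in the run are from blocks other than $B'$. Hence b has a token in this run whose block is absent from a. Swap its position with that of one of the two conflicting tokens. This removes the conflict and creates no other.

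At most three tokens per run are assigned. The total cost is at most $3c(1+\frac14+\frac1{16}+\cdots)=4c$. ∎

**Lemma 6 (priority assignment).** Suppose tokens have fixed distinct priorities. One can maintain a partial assignment in which the N tokens of highest priority (all tokens, if there are fewer) are held by distinct copies. An update of a token of B costs at most $8c_B$.

*Proof.* For each power c of 4, let $H_c$ consist of the N highest-priority tokens among those of cost at least c, or all of them if there are fewer. We maintain that, for every c, the tokens of $H_c$ are held by distinct copies. For the smallest cost this is the claim. Note that a token of $H_c$ with cost greater than c also lies in $H_{4c}$.

An update of cost $c_0$ leaves $H_c$ unchanged for $c>c_0$, and brings at most one new token into each other $H_c$. We process $c=c_0/4^i$ for $i=0,1,\dots$ in order. Step i assigns only tokens of cost c. Let $r_i$ be their number.

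At step i, the tokens of $H_c$ with cost greater than c already have distinct copies. Call a token of $H_c$ *disturbed* if it is new to $H_c$ or was assigned in an earlier step. The undisturbed tokens have distinct copies. So it suffices to assign the following tokens:

- the new token, if its cost is c;
- each undisturbed token of cost c that shares a copy with a disturbed token of greater cost.

There is at most one such token per disturbed token. Since $|H_c|\le N$, they can be given distinct copies unused by the rest of $H_c$.

Thus $r_i\le1+r_0+\dots+r_{i-1}$, so $r_i\le2^i$. The total cost is at most $\sum_i2^ic_0/4^i=2c_0$. ∎

## 4. Online eviction: proof of Theorem 1

Put $\varepsilon=(k-h+1)/(k+1)$. We first describe a deterministic fractional process. We then turn it into polynomially many feasible flush schedules.

### 4.1 The fractional process

For each block, the process keeps a *virtual content* $V_B=B[v_B,t]$. Here $v_B$ is the last time the process *reset* B, and is initially 0. Define
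$$L=\sum_B g(V_B),\qquad D=L-h .$$
These symbols always denote current values. If $L>k$, then $L\ge k+1$ and so
$$D\ge\varepsilon L. \tag{3}$$

Each block also has a collection of *tickets*, initially empty. A ticket e of B represents a possible flush. It has a weight $w_e\ge0$ and a set $R_e\subseteq V_B$ of the form $B[u,t]$. Its *size* is
$$\sigma_e=g(V_B)-g(R_e),$$
and its *mass* is $w_e\sigma_e$.

The request $p_t$ is handled as follows.

1. Add $p_t$ to the virtual content and to all ticket sets of its block. Discard tickets of size 0. Merge tickets of the same block that have equal sets, adding their weights.

2. Call B *active* if $g(V_B)>g(B[t,t])$. The *fresh* ticket of an active block is the one with set $B[t,t]$. Create it with weight 0 if it is missing. (Inactive blocks have no tickets.)

3. While $L>k$ and $\sum_e w_e\sigma_e\min(\sigma_e,D)<20D$, perform an *iteration*:
   - Let $\eta=\min\{c_B:B\text{ active}\}/D$.
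   - Increase the weight of every ticket e, of every block B, by
   $$\frac{\eta}{c_B}\Big(w_e\min(\sigma_e,D)+\varepsilon\cdot\mathbf 1[e\text{ is fresh}]\Big).$$
   - *Reset* each block whose tickets have total mass at least 1: set $v_B=t$ and discard its tickets. The block becomes inactive.

By (1), sizes never increase. Hence every block has mass less than 1 at the start of each iteration and at the end of each request. The ticket sets of B form a chain of proper subsets of $V_B$, so B has at most β tickets.

If $L>k$, some block is active, since otherwise $L=g(\{p_t\})\le h$. In each iteration a cheapest active block gains mass at least $\varepsilon/D$. A block that is reset stays inactive for the rest of the request. Since D is at most k times the number of pages, the loop ends after polynomially many iterations.

When a ticket e of B gains weight δ, we say that the process *spends* $c_B\sigma_e\delta$. Let P be the total spending. Mass is created only by these increments, so the sum of $c_B$ over all resets is at most P.

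**Lemma 7.** $P\le42\big(1+\log(1+2/\varepsilon^2)\big)\,\mathrm{OPT}_h$.

*Proof.* The fresh tickets have total size at most L. By the loop condition and (3), one iteration spends at most
$$\eta(20D+\varepsilon L)\le21\eta D.$$

Fix an optimal flush schedule of capacity h. At the start of an iteration at time t, let $O_B$ be the part of B in that schedule's cache $C_t$. Put $s_B=g(V_B)-g(O_B)$. Then $\sum_Bs_B\ge D$.

Call B *significant* if $s_B>\frac\varepsilon2g(V_B)$. The other blocks contribute at most $\varepsilon L/2\le D/2$ to this sum. Therefore
$$\sum_{B\text{ significant}}\min(s_B,D)\ge D/2 .$$
If B is significant then $s_B>0$. So B is active, and the optimum last flushed it at some time $u>v_B$. Charge $\eta\min(s_B,D)$ to that flush. The iteration spends at most 42 times the amount it charges.

It remains to bound the total charge to one optimal flush $(B,u)$. Number the iterations that charge it $1,\dots,I$. Let $s_i$ be the value of $s_B$ in iteration i, and write the charge as $c_Ba_i$. The choice of η gives $a_i\le1$.

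From time u until the start of iteration I, the block is neither reset nor flushed again by the optimum. So $O_B\subseteq V_B$, and both sets change only by gaining requested pages. By (1), $s_B$ is nonincreasing during this period, while $g(V_B)$ is nondecreasing. Significance in iteration I then gives
$$s_I>\varepsilon s_1/2. \tag{4}$$

Let W be the total weight of the tickets of B with $R_e\subseteq O_B$. During the period, requests and merges preserve this inclusion. These tickets have size at least $s_B>0$, so none is discarded. Thus W never decreases.

The fresh ticket is always among them, because $B[t,t]\subseteq O_B$. So iteration i increases W by at least
$$a_iW+\frac{\eta\varepsilon}{c_B}\ \ge\ a_i\Big(W+\frac{\varepsilon}{s_1}\Big).$$
It therefore multiplies $W+\varepsilon/s_1$ by at least $1+a_i\ge2^{a_i}$.

At the start of iteration I the block has mass less than 1. By (4), this gives $W<1/s_I<2/(\varepsilon s_1)$. Since $W+\varepsilon/s_1$ starts at $\varepsilon/s_1$ or more,
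$$\sum_{i<I}a_i\le\log(1+2/\varepsilon^2).$$
Adding $a_I\le1$ proves the lemma. ∎

### 4.2 Rounding

Let N be the least power of 2 with $N\ge\beta/\varepsilon$. A ticket has *level* j if $2^j\le\sigma_e<2^{j+1}$. At the end of each request, we arrange that each ticket e of level j owns exactly
$$n_e=\lfloor Nw_e2^j\rfloor$$
tokens of level j. A token's level never changes.

To do this, let merged tickets pool their tokens. First delete the tokens whose ticket was discarded or now has a different level. Then insert tokens until each ticket has $n_e$. No other deletions are needed, because weights only grow and $\lfloor x\rfloor+\lfloor y\rfloor\le\lfloor x+y\rfloor$. Since block masses are below 1, no block ever has more than N tokens.

We maintain the following assignments to N copies:

- for each level, the assignment of Lemma 5 on the tokens of that level;
- one assignment of Lemma 6 on all tokens, with priority to higher levels and ties broken by insertion order.

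Each copy is a flush schedule. It flushes B at time t if B is reset at time t, or if any of these structures assigns it a token of B at time t. **The online algorithm picks one copy uniformly at random at the start and follows it.**

**Lemma 8.** Every copy respects the capacity k after every request.

*Proof.* A copy's content in B is always a subset of $V_B$. So we may assume $L>k$.

Say that a copy with cache C *saves* $g(V_B)-g(C\cap B)$ in block B. When it receives a token of ticket e, it flushes the block, so $C\cap B\subseteq R_e$. Later requests preserve this inclusion. Hence a copy that holds a level-j token of B saves at least $2^j$ in B. It suffices to show that every copy saves at least D in total.

We have $n_e/N\ge w_e\sigma_e/2-1/N$. By (3), we also have $\sum_e\sigma_e\le\beta L\le ND$. Since the loop has ended,
$$\frac1N\sum_en_e\min(\sigma_e,D)\ge10D-D=9D. \tag{5}$$

If at least N tokens have a level j with $2^j\ge D$, then Lemma 6 gives each copy one of them, and we are done.

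Otherwise those tokens contribute less than D to (5). Let $\tau_j$ be the number of level-j tokens. Their tickets have size less than $2^{j+1}$, so
$$\sum_{j:\,2^j<D}2^j\tau_j/N\ge4D.$$
Since $\sum_{j:\,2^j<D}2^j<2D$, it follows that
$$\sum_{j:\,2^j<D}2^j\lfloor\tau_j/N\rfloor\ge2D .$$

By Lemma 5, each copy holds at least $\lfloor\tau_j/N\rfloor$ tokens of level j, with at most one per block at each level. Within a block, the largest value $2^j$ held is at least half the sum of the values held. So the copy saves at least D. ∎

**Lemma 9.** The average cost of the copies is at most 97P.

*Proof.* We first show that the sum of $c_B$ over all token insertions is at most 2NP.

When a ticket of size σ gains weight δ, give it $N\delta2^j$ *credits of level j* for every $j\ge0$ with $2^j\le\sigma$. Merged tickets pool their credits. The increment creates at most $2N\delta\sigma$ credits. If each credit of block B is valued at $c_B$, all credits together are worth at most 2NP.

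Consider a ticket e of level j at the end of a request, together with all tickets that have been merged into it. Sizes never increase, so all its weight was acquired at size at least $2^j$. It has therefore received $Nw_e2^j$ credits of level j. For the same reason, none of the level-j tokens inserted for these tickets has been deleted. So exactly $\lfloor Nw_e2^j\rfloor$ such tokens have been inserted. Hence each insertion can be paid for with its own credit.

Each token causes at most two updates. By Lemmas 5 and 6, each update costs at most $24c_B$. The assignments thus cost at most 96NP over all copies. Resets cost each copy at most P. ∎

Lemmas 7–9 give a feasible algorithm of expected cost $O(1+\log(1/\varepsilon))\cdot\mathrm{OPT}_h$. We have $N\le2\beta(k+1)$, which gives the bound on random bits. All weights are rational, and each iteration adds only polynomially many bits to their common denominator. So the running time is polynomial. This proves Theorem 1. ∎

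## 5. Online fetching: proof of Theorem 2

### Upper bounds

Both upper bounds come from classical algorithms that ignore blocks.

For arbitrary costs, give each page the cost of its block and run the O(log 2k)-competitive weighted paging algorithm of [BBN1]. Paying page by page multiplies the optimum by at most β, as observed in [CLNT].

For equal costs, scaled to 1, run the randomized marking algorithm [F+]. Split the requests greedily into maximal phases with at most k distinct pages. Suppose a phase after the first has m pages that were absent from the previous phase. By [F+], the expected number of faults in it is at most
$$m+\sum_{u=m+1}^k\frac mu\ \le\ m\ln\frac{ek}m\ \le\ \Big\lceil\frac m\beta\Big\rceil\,\beta\ln\frac{ek}\beta .$$
The last step uses that $x\ln(ek/x)$ increases on $(0,k]$ and that $\ln(ek/x)$ decreases.

The two phases together contain $k+m$ distinct pages, so the optimum pays at least $\lceil m/\beta\rceil$ during them. The ratio is therefore at most $2\beta\ln(ek/\beta)$.

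### Lower bounds

We may assume $k\ge8$. Put $b=\min(\beta,\lfloor k/8\rfloor)$, so $b=\Theta(\beta)$. Write $b=md$ for positive integers m and d chosen below. There are two kinds of blocks:

- $k+1$ *heavy* blocks, each with b pages and cost 1;
- m *light* blocks $Q_1,\dots,Q_m$, each with d pages and cost $1/m$.

The random request sequence consists of rounds. It maintains a set A of heavy pages, with $|A|=k$ at the start of each round. A round has phases $i=1,\dots,m$. Phase i is as follows.

1. Set $U=A$.
2. While $|U|>d$, perform a *stage*. Make m passes over the pages of $(A\setminus U)\cup Q_1\cup\dots\cup Q_i$. Then request a uniformly random page of U and remove it from U.
3. Remove the d remaining pages of U from A.

After phase m we have $|A|=k-b$. Choose a heavy block disjoint from A, request its pages, and add them to A. This ends the round.

*Offline cost.* At the start of phase i, evict the d pages that step 3 will remove, and fetch $Q_i$. At the end of the round, replace the light pages by the new heavy block. This costs 2 per round, plus at most k initially.

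*Online cost.* Fix a deterministic online algorithm. Consider a stage with $|U|=u$, and condition on everything before its random request. We claim that the expected cost of the stage is at least $d/u$.

This is clear if the m passes cost at least 1. Otherwise they contain no heavy fetch, and some pass contains no fetch at all. Just before that pass, the cache held all pages of the pass. Their number is
$$k-(i-1)d-u+id=k-u+d.$$
So at least d pages of U were missing, and they are still missing at the random request. That request costs at least 1 with probability at least $d/u$, which proves the claim.

Since $|A|\ge k/2$ throughout, the expected cost of a round is at least
$$m\sum_{u=d+1}^{\lceil k/2\rceil}\frac du\ \ge\ b\ln\frac{k}{4d}.$$
We may take arbitrarily many rounds. By Yao's principle, and because $d\le k/8$, every randomized algorithm has ratio $\Omega(\beta\log(2k/d))$.

Taking $m=1$ and $d=b$ makes all costs equal and gives $\Omega(\beta\log(2k/\beta))$. Taking $m=b$ and $d=1$ gives $\Omega(\beta\log2k)$. ∎

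## 6. Offline approximation: proof of Theorem 3

### 6.1 Reduction to eviction costs

The fetching cost of $C_1,\dots,C_T$ equals the eviction cost of $C_T,\dots,C_1$ plus the cost of the blocks that meet $C_1$. So the optimal eviction cost for the reversed requests is at most the optimal fetching cost for the original requests.

If a schedule only holds pages that are requested at some time, the extra term is also at most the optimal fetching cost. Flush schedules have this property. Hence a ρ-approximation for eviction by flush schedules gives a $(\rho+1)$-approximation for fetching. From now on we consider eviction costs.

### 6.2 The relaxation

The LP has variables $\phi_{B,u}\ge0$ and minimizes $c\cdot\phi=\sum c_B\phi_{B,u}$. It has a constraint for every time t and every choice of times $0\le v_B\le t$ such that $D:=\sum_Bg(B[v_B,t])-k>0$:
$$\sum_B\ \sum_{v_B<u\le t}\min\big\{g(B[v_B,t])-g(B[u,t]),\ D\big\}\,\phi_{B,u}\ \ge\ D. \tag{6}$$
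In the standard model this is the LP of [CLNT].

Any flush schedule that respects the capacity at time t satisfies (6). Indeed, let $u_B$ be its last flush of B up to time t. The differences $g(B[v_B,t])-g(B[u_B,t])$ sum to at least D, and a difference is positive only if $u_B>v_B$.

Given φ, put $x=32\phi$. For each block, scan the times in order, and *reset* the block whenever its x-mass since the previous reset reaches at least 1. Our schedule flushes at all resets, at total cost at most $c\cdot x$. Let $v_B(t)$ be the last reset of B up to time t, or 0 if there is none. Let $D(t)$ be the corresponding value of D.

The rounding uses only the at most T constraints (6) given by the vectors $v(t)$. So we can run the ellipsoid method and check just these constraints at each candidate φ, as in [CFLP]. Either they all hold or we obtain a separating hyperplane. Scale the costs to integers and binary search on the objective value. In polynomial time, this finds a φ that passes the check and has $c\cdot\phi\le\mathrm{OPT}$.

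### 6.3 Sampling

An *epoch* of B is a maximal interval of times at which B is not reset. A *ticket* is now a pair $e=(B,u)$ with u in an epoch. It has mass $x_e$ and cost $c_e=c_B$. To *buy* it is to flush B at time u. Its size at time t is
$$\sigma_e(t)=g(B[v_B(t),t])-g(B[u,t])\quad\text{if }v_B(t)<u\le t,$$
and is 0 otherwise.

By (1), $\sigma_e(t)$ is nonincreasing for $t\ge u$. The tickets of B with positive size at a given time lie in a single epoch, and each epoch has mass less than 1. Whenever $D(t)>0$, constraint (6) gives
$$\sum_ex_e\min(\sigma_e(t),D(t))\ge32D(t). \tag{7}$$

A schedule *saves* $g(B[v_B(t),t])-g(C_t\cap B)$ in block B at time t. This is at least the size of each bought ticket of B. The schedule is feasible at time t if it saves at least $D(t)$ in total.

A *sampling round* picks at most one ticket from each epoch of each block, independently across epochs and blocks. Ticket e is picked with probability $x_e$. We perform q independent rounds and buy all picked tickets, at expected cost at most $q\,c\cdot x$.

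We give two ways to repair the result. Each has expected cost $O(c\cdot x)$ for a suitable q. Using the one with the smaller q proves Theorem 3.

### 6.4 Repair with $q=1+\lceil\ln\Delta\rceil$

If $D(t)\le0$ for all t, no repair is needed. Otherwise $\|x\|_1\ge32$ by (7).

Partition time greedily into maximal segments $[a,b]$ such that $(a,b]$ contains no reset and has total x-mass less than 1. There are at most $\|x\|_1$ resets. So there are at most $1+2\|x\|_1\le3\|x\|_1$ segments.

Between flushes the cache only grows. Hence a segment is feasible throughout if the flushes at times up to a already ensure feasibility at time b. We may therefore assume $D:=D(b)>0$.

Call a ticket *old* if its time is at most a. By (7),
$$\sum_{e\text{ old}}x_e\min(\sigma_e(b),D)\ge31D .$$
For each block, take the largest value of $\min(\sigma_e(b),D)$ over its old tickets, or 0 if it has none. Sort these values as $\alpha_1\ge\alpha_2\ge\cdots$. They sum to at least 31D.

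Let s be minimal with $\alpha_1+\dots+\alpha_s\ge D$. Then $\alpha_s\le2D/s$. Flushing the first s blocks at time a makes the segment feasible. We do this only if the sampled old tickets save less than D at time b.

In one sampling round, let $Y_i$ be the truncated size $\min(\sigma_e(b),D)$ of the old ticket of positive size picked in the i-th block, or 0 if there is none. For $i\ge s$, these variables are independent and lie in $[0,2D/s]$. Their sum has mean at least 30D, because $\alpha_1+\dots+\alpha_{s-1}<D$. By (2), the sum is less than D with probability at most $e^{-s}$.

The expected repair cost of the segment is thus at most $c_{\max}\,s\,e^{-qs}\le c_{\max}e^{-q}\le c_{\min}$. Over all segments it is at most $3c_{\min}\|x\|_1\le3\,c\cdot x$.

### 6.5 Repair with $q=\lceil4\ln(2+\log G)\rceil$

For each integer j with $0\le j\le\log G$, let $Z_j(t)$ be the mass of the tickets with $\sigma_e(t)\ge2^j$. Let $n_j(t)$ be the number of blocks in which our schedule saves at least $2^j$ at time t. We will ensure that
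$$n_j(t)\ge Z_j(t)/8\quad\text{whenever }Z_j(t)\ge8. \tag{8}$$

This implies feasibility. A block that saves s has $s\ge\sum_{j:\,2^j\le s}2^{j-1}$. Also, every integer $z\ge0$ satisfies $z\le\sum_{j:\,2^j\le z}2^j$. So by (7) and (8), when $D=D(t)>0$ the total saving is at least
$$\sum_{j:\,2^j\le D}2^{j-1}\Big(\frac{Z_j(t)}8-1\Big)\ \ge\ \frac1{16}\sum_ex_e\min(\sigma_e(t),D)-D\ \ge\ D .$$

Fix j and write $Z=Z_j$. The set $I_e=\{t:\sigma_e(t)\ge2^j\}$ is an interval. For $t\in I_e$, define two families of tickets:
$$\mathcal L(e,t)=\{f:t\in I_f,\ \min I_f\le\min I_e\},$$
$$\mathcal R(e,t)=\{f:t\in I_f,\ \max I_f\ge\max I_e\}.$$
Call e *central at t* if $Z(t)\ge8$ and both families have mass at least $Z(t)/4$.

The tickets whose $\mathcal L$-family has mass below $Z(t)/4$ have total mass below $Z(t)/4$. This is because they all belong to the $\mathcal L$-family of the one among them that starts last. The symmetric statement holds for $\mathcal R$. So if $Z(t)\ge8$, the tickets central at t have mass at least $Z(t)/2$.

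For each ticket e that is central at some time, let $t_e$ be such a time with the largest value of Z. Call e *bad* if, in $\mathcal L(e,t_e)$ or in $\mathcal R(e,t_e)$, the sampled tickets come from fewer than $Z(t_e)/8$ blocks.

In one round, the number of tickets picked from either family is a sum of independent indicators, one per block. Its mean is at least $Z(t_e)/4\ge2$. By (2),
$$\Pr[e\text{ is bad}]\le2\exp(-q/4).$$

Consider a time t with $Z(t)\ge8$, and suppose some ticket e is central at t and is not bad. If $t\le t_e$, every ticket f in $\mathcal L(e,t_e)$ has $t\in I_f$. If $t\ge t_e$, the same holds for $\mathcal R(e,t_e)$. In both cases $n_j(t)\ge Z(t_e)/8\ge Z(t)/8$. Therefore, wherever (8) fails after sampling, the bad tickets with $t\in I_e$ have mass at least $Z(t)/2$.

Let N be the total number of tickets. Give each bad ticket $\lfloor Nx_e\rfloor$ tokens that exist during $I_e$. Sweep through time and maintain the assignment of Lemma 5 on N copies, doing deletions before insertions at each step. No block ever has more than N tokens.

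Wherever (8) fails, at least $N(Z(t)/2-1)$ tokens exist. Every copy then holds tokens from at least $Z(t)/2-2\ge Z(t)/8$ distinct blocks. Take the copy with the least total assignment cost, and buy every ticket that ever had a token assigned to it. This establishes (8).

By Lemma 5, these purchases cost at most $32\sum_{e\text{ bad}}c_ex_e$. Summed over all j, the expected repair cost is at most
$$64(1+\log G)\exp(-q/4)\;c\cdot x\ \le\ 64\,c\cdot x .$$
This completes the proof of Theorem 3. ∎

The rounding applies to every feasible LP solution, so it also bounds the integrality gap.

## 7. Offline lower bounds: proof of Theorem 4

Take a set cover instance with elements $1,\dots,r$, sets $S_1,\dots,S_m$ and optimum κ. Put $M=m+1$, and create the following blocks.

- Block $B_i$ has cost 1. For each $j\in S_i$, it contains a group $P_{ij}$ of total size $M^{r-j}$.
- Block $Q_j$ has cost $1/r$. It is a single group of total size $M^{r-j}$.

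In the standard model, a group consists of unit pages. With binary sizes, a group is one page. Let k be the total size of all the $P_{ij}$.

First request all pages of all the $P_{ij}$. Then, for $j=1,\dots,r$, *window j* makes r passes over $Q_j$ and all groups $P_{ij'}$ with $j'<j$.

**Upper bounds on OPT and the LP.** Suppose we flush $Q_{j-1}$ at the start of window j, for every $j\ge2$. This costs less than 1 in total. If we also flush one block $B_i$ with $j\in S_i$ at the start of window 1, then the capacity is respected throughout window j. Hence $\mathrm{OPT}\le\kappa+1$.

Now let y be a fractional set cover. Keep the flushes of the $Q_j$, and flush each $B_i$ to extent $y_i$ at the start of window 1. For each time t, this vector dominates a convex combination of schedules that are feasible at time t. It therefore satisfies (6), so the LP value is at most $\|y\|_1+1$.

**Lower bound on OPT.** Consider a feasible flush schedule of cost A. It flushes at most A of the blocks $B_i$, and at most A windows cost 1 or more.

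Any other window j contains a pass with no flush. At the end of that pass, the cache holds $Q_j$ and all $P_{ij'}$ with $j'<j$. So pages of total size at least $M^{r-j}$ are missing from the groups $P_{ij'}$ with $j'\ge j$. The groups with $j'>j$ have total size at most
$$m\cdot\frac{M^{r-j}-1}{M-1}<M^{r-j}.$$
Hence a page of some $P_{ij}$ is missing. This means that $j\in S_i$ and that $B_i$ was flushed.

The flushed blocks, together with one set for each window of cost at least 1, thus give a cover. So $\mathrm{OPT}\ge\kappa/2$.

**Integrality gap.** Index both elements and sets by the nonzero vectors of $\mathbb F_2^d$, with $j\in S_i$ if and only if $\langle i,j\rangle=1$. A cover must span $\mathbb F_2^d$, so $\kappa\ge d$. Setting $y_i=2^{1-d}$ gives a fractional cover of value less than 2. The gap is therefore at least $d/6$. Here $\Delta=r=m=2^d-1$ and $\beta\le M^r$, so $\log\Delta+\log\log\beta=O(d)$.

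**Hardness.** With binary sizes the construction takes polynomial time, and $\log\log G=O(\log(r+m))$. Set cover is NP-hard to approximate within a sufficiently small constant times $\log(r+m)$ [DS]. Since $\kappa/2\le\mathrm{OPT}\le2\kappa$, the claim follows. ∎
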